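\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\kc}{\mathbf{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\norm}[1]{\|#1\|_1}
\newcommand{\nth}{^{(n)}}

\title{\bf An elementary large-sample analysis of\\ cost functionals of the coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

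\begin{document}
\maketitle

\begin{abstract}
Under parent-dependent mutation, the ancestral history of a genetic sample is a Markov chain with intractable transition probabilities.
Favero and Koskela showed that its block counts, mutation counts and multiplicative cost functionals nevertheless have an explicit joint limit as the sample grows.
We give a short proof of their theorem.
The Cauchy--Schwarz inequality and the fact that the transition probabilities sum to one determine those probabilities to leading order.
The limit then follows from Doob's inequality and a coupling with Poisson processes.
The proof needs no stationary density, no semigroup theory and no reduction to parent-independent mutation.
One further estimate gives their second main result, on importance sampling weights, and shows that the classical proposals approach the true law in total variation while a fixed fraction of the lineages remains.
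\end{abstract}

\section{Introduction}

In the coalescent of \citet{kingman1982}, the ancestral lineages of a sample merge and mutate as they are traced into the past.
Suppose that there are $d$ alleles, and that allele $i$ is observed $n_i$ times.
Given this observation, the numbers of lineages of each type form a Markov chain, whose transitions involve ratios of the sampling probabilities $p(\n)$.
These probabilities solve a linear recursion \citep{lundstrom1992,griffiths1994}, but for a general mutation matrix no closed form is known.

Importance sampling avoids the unknown transitions by simulating from an explicit proposal and reweighting.
The two classical proposals are due to \citet{griffiths1994} and \citet{stephens2000}.
Their weights are built from one factor per step, which leads \citet{favero2024cost} to study general products of one-step \emph{costs} along the ancestral history.
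The regime is the following.

\begin{Assumption}[Large samples]\label{ass:sample}
The observed configuration is $n\y_0\nth\in\mathbb{N}^d$, where $\y_0\nth\to\y_0$ as $n\to\infty$, for some $\y_0\in(0,\infty)^d$ with $\norm{\y_0}=1$.
\end{Assumption}

\citet[Theorem 3.3]{favero2024cost} prove that, over the first $\lfloor tn\rfloor$ steps with $t<1$, the scaled block counts follow a straight line, the mutation counts become Poisson processes, and the cost converges jointly with them.
The only earlier proof we know of runs through three papers.
First, \citet{favero2022} find the asymptotics of $p(\n)$, using the smoothness of the Wright--Fisher stationary density \citep{shiga1981} and a local limit theorem for Dirichlet distributions.
Second, \citet{favero2024} obtain the limit of the block and mutation counts under parent-independent mutation, by convergence of generators and semigroups on a state space with a modified metric and a cemetery point.
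They pass to general mutation by a change of measure, which the asymptotics of $p(\n)$ control.
Third, \citet{favero2024cost} carry the cost through this construction.

We prove the same theorem, under slightly weaker conditions on the costs, from the definition of the chain (Theorem \ref{thm:costs}).
The new ingredient is Proposition \ref{prop:step}, a bound on the one-step transition probabilities which takes a few lines to prove.
Its closest precursor is \citet[Section 5]{favero2022}, where the limits of these probabilities at interior points are deduced from the stationary density.
Our bound holds for every configuration and every irreducible mutation matrix, so neither the boundary of the state space nor parent dependence calls for a separate construction.
The whole proof is in Sections \ref{proof:step} and \ref{proof:costs}.

The second main result of \citet[Theorem 5.3]{favero2024cost} states that the normalised weights of both classical proposals tend to one.
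Its original proof uses the asymptotics of $p(\n)$ once more.
We derive it instead from a sharpening of Proposition \ref{prop:step}: the conditional sampling distribution given $N$ individuals is uniformly within $O(N^{-1}\log N)$ of their empirical frequencies.

The remaining tools are standard.
Doob's inequality is the usual route to fluid limits, see \citet{darling2008}.
Poisson approximation through conditional probabilities given the past goes back to \citet{freedman1974} and \citet{serfling1975}.
The comparison of two laws by summing one-step divergences is in the spirit of \citet{kakutani1948}.
The idea of studying the backward chain through the type of one additional individual is that of \citet{stephens2000}.

Section \ref{sect:setting} fixes the model, and Section \ref{sect:costs} states the one-step bound and the main theorem.
Sections \ref{sect:proposals} and \ref{sect:weights} treat proposals and their weights.
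Proofs are collected in Section \ref{sect:proofs}, and Section \ref{sect:discussion} comments on the scope of the method.

\section{Setting and notation}\label{sect:setting}

\subsection{The coalescent and its counting sequences}

Pairs of lineages merge at rate $1$, and each lineage mutates at rate $\theta/2>0$ according to an irreducible stochastic matrix $P$ on $\{1,\dots,d\}$.
The population is at stationarity.
For a configuration $\n\in\mathbb{N}^d\setminus\{\mathbf{0}\}$ we always write
\[
N=\norm{\n},\qquad \x=\n/N,
\]
and for $\delta>0$ we let $G_\delta$ be the set of configurations with $\min_j x_j\ge\delta$.
The unit vectors are $\e_1,\dots,\e_d$.

A sample is a multinomial draw from the random vector $(X_1,\dots,X_d)$ of population frequencies, see e.g.\ \citet[Section 2]{favero2022}.
That is,
\begin{equation}\label{eq:moments}
p(\n)=\frac{N!}{n_1!\cdots n_d!}\,m(\n),
\qquad
m(\n)=\E\big[X_1^{n_1}\cdots X_d^{n_d}\big].
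\end{equation}
Irreducibility makes every configuration possible, so $m(\n)>0$.
The \emph{conditional sampling distribution} is
\[
\pi[j|\n]=\frac{m(\n+\e_j)}{m(\n)},\qquad j\in\{1,\dots,d\}.
\]
It sums to one because $\sum_jX_j=1$.

\begin{Definition}[Backward chain]\label{def:chain}
From a configuration $\n$ with $N\ge2$, the chain takes a step $\vv$, to $\n-\vv$, with probability $\rho(\vv|\n)$.
The step is a coalescence of type $j$, with $\vv=\e_j$, or a mutation which forwards in time turns $i$ into $j$, with $\vv=\e_j-\e_i$.
The probabilities are zero if $n_j=0$, and otherwise
\begin{align}
\rho_j(\n)&:=\rho(\e_j|\n)=\frac{n_j(n_j-1)}{N(N-1+\theta)}\,\frac{1}{\pi[j|\n-\e_j]},\label{eq:coal}\\
\rho_{ij}(\n)&:=\rho(\e_j-\e_i|\n)=\frac{\theta P_{ij}n_j}{N(N-1+\theta)}\,\frac{\pi[i|\n-\e_j]}{\pi[j|\n-\e_j]}.\label{eq:mut}
\end{align}
The total mutation probability is $\mu(\n)=\sum_{i,j}\rho_{ij}(\n)$.
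The chain is stopped when $N=1$.
\end{Definition}

This is the chain of \citet{stephens2000} and \citet[Definition 2.2]{favero2024cost}.
A mutation step carries its label $(i,j)$, so the $d$ steps with $i=j$ are regarded as distinct.
That \eqref{eq:coal} and \eqref{eq:mut} sum to one is the classical sampling recursion,
\begin{equation}\label{eq:recursion}
N(N-1+\theta)\,m(\n)=\sum_{l}n_l(n_l-1)\,m(\n-\e_l)+\theta\sum_{i,l}P_{il}\,n_l\,m(\n-\e_l+\e_i).
\end{equation}
We use nothing else about the model.

\begin{Definition}[Block and mutation counts]\label{def:counts}
Let $\kc\nth$ be the backward chain started from $n\y_0\nth$, and let $\V_k$ be the step it takes from $\kc\nth(k)$.
Set $\Y\nth=\kc\nth/n$.
Let $\M\nth(k)$ be the matrix whose entry $M_{ij}\nth(k)$ is the number of mutations labelled $(i,j)$ among $\V_0,\dots,\V_{k-1}$.
\end{Definition}

\subsection{Costs and importance weights}

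\begin{Definition}[Cost sequence]\label{def:cost}
Given positive one-step costs $c\nth(\vv|\y)$, the cost of the first $k$ steps is
\[
C\nth(k)=\prod_{l<k}c\nth\big(\V_l\,\big|\,\Y\nth(l)\big).
\]
\end{Definition}

The rest of this subsection is needed only for Sections \ref{sect:proposals} and \ref{sect:weights}.
The forward coefficient of a step is $w(\vv|\n)=\rho(\vv|\n)p(\n)/p(\n-\vv)$.
By \eqref{eq:moments}, for $n_j\ge1$,
\begin{equation}\label{eq:forward}
w(\e_j|\n)=\frac{n_j-1}{N-1+\theta},
\qquad
w(\e_j-\e_i|\n)=\frac{\theta P_{ij}(n_i+1-\delta_{ij})}{N(N-1+\theta)},
\end{equation}
and we set both to zero for $n_j=0$.
A \emph{proposal} is a family of step distributions $q(\cdot|\n)$ with the same supports as $\rho(\cdot|\n)$.
Its one-step cost is $c_q\nth(\vv|\y)=w(\vv|n\y)/q(\vv|n\y)$, taken to be $1$ for impossible steps.
If $C_q\nth$ is the resulting cost sequence, the normalised importance weight is
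\begin{equation}\label{eq:weight}
W_q\nth(k)=\frac{p(\kc\nth(k))}{p(\kc\nth(0))}\,C_q\nth(k)
=\prod_{l<k}\frac{\rho(\V_l|\kc\nth(l))}{q(\V_l|\kc\nth(l))}.
\end{equation}

\begin{Remark}[Forward convention]
\citet{favero2024cost} compute costs with the coefficient $w(\e_j|\n)$ above, whereas their Definition 2.1 gives $\frac{N-2}{N-2+\theta}\frac{n_j-1}{N-1}$.
The ratio of the two is $1+O(N^{-2})$.
Over $\lfloor tn\rfloor$ steps with $t<1$, the choice changes costs, weights and proposal probabilities of paths by a factor $1+O(1/n)$, so our results hold for either.
\end{Remark}

\section{Asymptotics of the cost sequence}\label{sect:costs}

\begin{Assumption}[One-step costs]\label{ass:costs}
There are continuous functions $a_j:(0,\infty)^d\to\mathbb{R}$ and $b_{ij}:(0,\infty)^d\to(0,\infty)$ such that, as $n\to\infty$,
\[
n\big(c\nth(\e_j|\y)-1\big)-a_j(\y)\to0,
\qquad
c\nth(\e_j-\e_i|\y)-b_{ij}(\y)\to0,
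\]
uniformly over the points $\y\in\frac1n\mathbb{N}^d$ of any compact subset of $(0,\infty)^d$.
\end{Assumption}

This is implied by Assumption 3.2 of \citet{favero2024cost}, which also requires $b_{ij}\ge1$ and uniformity on the unbounded sets $\{\min_jy_j\ge\delta\}$.
The next proposition contains all that the main theorem needs to know about the transition probabilities.

\begin{Proposition}[One backward step]\label{prop:step}
Let $\kappa=2(d+\theta)$. For every configuration with $N\ge2$ and every $j$,
\begin{equation}\label{eq:step}
\mu(\n)\le\frac{\kappa}{N},
\qquad
\big|\rho_j(\n)+\pi[j|\n]-2x_j\big|\le\frac{\kappa}{N},
\qquad
\big|\rho_j(\n)-\pi[j|\n]\big|\le2\sqrt{\frac{\kappa}{N}}.
\end{equation}
Consequently, as $N\to\infty$,
\begin{align}
\rho_j(\n)&=x_j+O(N^{-1/2})&&\text{uniformly in }\n,\label{eq:coal_asympt}\\
\rho_{ij}(\n)&=\frac{\theta P_{ij}x_i}{N}\big(1+O(N^{-1/2})\big)&&\text{uniformly on each }G_\delta.\label{eq:mut_asympt}
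\end{align}
\end{Proposition}
\begin{proof}
See Section \ref{proof:step}.
\end{proof}

\begin{Theorem}[Joint limit of costs and counts]\label{thm:costs}
Suppose that Assumptions \ref{ass:sample} and \ref{ass:costs} hold, let $t\in[0,1)$, and write $\Z\nth=(C\nth,\Y\nth,\M\nth)$.
Define $\Z=(C,\Y,\M)$ on $[0,t]$ by letting $\Y(s)=(1-s)\y_0$, letting the entries $M_{ij}$ of $\M$ be independent Poisson processes with intensities
\[
\lambda_{ij}(s)=\frac{\theta P_{ij}y_{0,i}}{1-s},
\]
and setting
\begin{equation}\label{eq:limit_cost}
C(s)=\exp\bigg\{\sum_jy_{0,j}\int_0^sa_j(\Y(u))\,du+\sum_{i,j}\int_{(0,s]}\log b_{ij}(\Y(u))\,dM_{ij}(u)\bigg\}.
\end{equation}
Then $\{\Z\nth(\lfloor sn\rfloor)\}_{s\in[0,t]}$ converges weakly to $\Z$ in the Skorokhod space on $[0,t]$.
\end{Theorem}
\begin{proof}
See Section \ref{proof:costs}.
\end{proof}

\begin{Remark}[Positive initial frequencies]
\citet{favero2024cost} write $\y_0\in\mathbb{R}_+^d$, and their proof takes place in the positive orthant.
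Positivity cannot be dropped, since their cost assumption says nothing at the boundary.
For example, let every step cost $2$ if $\min_jy_j<n^{-1/2}$, and $1$ otherwise.
Then $a_j=0$ and $b_{ij}=1$, but the cost diverges for samples in which a type is absent.
\end{Remark}

\subsection{Heuristic explanation of the one-step bound}

If we ignore the difference between $\n$ and $\n-\e_j$, then \eqref{eq:coal} reads $\rho_j\approx x_j^2/\pi_j$, with $\pi_j=\pi[j|\n]$.
For any positive probability vector $\pi$,
\[
\sum_j\frac{x_j^2}{\pi_j}=1+\sum_j\frac{(x_j-\pi_j)^2}{\pi_j}.
\]
But the $\rho_j$ cannot sum to more than one.
This forces $\pi\approx\x$, and leaves almost no probability for mutations.
In the proof, the Cauchy--Schwarz inequality shows that replacing $\pi[j|\n-\e_j]$ by $\pi[j|\n]$ errs in the favourable direction.

\section{Proposal distributions}\label{sect:proposals}

We ask only that a proposal has the following leading-order behaviour.

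\begin{Assumption}[Proposals]\label{ass:proposal}
As $N\to\infty$, uniformly on each $G_\delta$,
\[
q(\e_j|\n)=x_j+o(N^{-1/2}),
\qquad
q(\e_j-\e_i|\n)=\frac{\theta P_{ij}x_i}{N}\big(1+o(1)\big).
\]
\end{Assumption}

The Griffiths--Tavar\'e (GT) proposal is $q_{GT}(\vv|\n)=w(\vv|\n)/S(\n)$, where $S(\n)=\sum_{\vv}w(\vv|\n)$.
The Stephens--Donnelly (SD) proposal $q_{SD}$ is given by \eqref{eq:coal} and \eqref{eq:mut} with $\pi$ replaced by the positive probability vector $\hat\pi$ which solves
\begin{equation}\label{eq:pihat}
(N+\theta)\,\hat\pi[j|\n]=n_j+\theta\sum_i\hat\pi[i|\n]P_{ij}.
\end{equation}

\begin{Proposition}[The GT and SD proposals]\label{prop:proposals}
Both $q_{GT}$ and $q_{SD}$ satisfy Assumption \ref{ass:proposal}.
The GT costs satisfy Assumption \ref{ass:costs} with $a_j(\y)=-(d-1)/\norm{\y}$ and $b_{ij}=1$.
\end{Proposition}
\begin{proof}
See Section \ref{proof:proposals}.
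\end{proof}

\section{Asymptotics of importance sampling weights}\label{sect:weights}

The error in \eqref{eq:coal_asympt} narrowly fails to show that the true chain satisfies Assumption \ref{ass:proposal}.
The next result closes the gap.

\begin{Proposition}[Conditional sampling distribution]\label{prop:sharp}
Uniformly over all configurations with $N\ge2$,
\[
\pi[j|\n]=x_j+O\Big(\frac{\log N}{N}\Big),
\qquad
\rho_j(\n)=x_j+O\Big(\frac{\log N}{N}\Big),
\]
with constants depending only on $d$ and $\theta$.
\end{Proposition}
\begin{proof}
See Section \ref{proof:sharp}.
\end{proof}

\begin{Theorem}[Limit of the weights]\label{thm:weights}
Suppose that Assumption \ref{ass:sample} holds, let $t\in[0,1)$, and let $q$ be a proposal satisfying Assumption \ref{ass:proposal}.
Then the total variation distance between the laws of the first $\lfloor tn\rfloor$ steps under $\rho$ and under $q$ tends to zero.
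In particular, Theorem \ref{thm:costs} also holds under $q$.
Moreover, in probability under either law,
\[
W_q\nth(\lfloor tn\rfloor)\to1,
\qquad
\frac{p(\kc\nth(\lfloor tn\rfloor))}{p(\kc\nth(0))}\to(1-t)^{1-d},
\qquad
C_q\nth(\lfloor tn\rfloor)\to(1-t)^{d-1}.
\]
\end{Theorem}
\begin{proof}
See Section \ref{proof:weights}.
\end{proof}

Taking $q=q_{GT}$ and $q=q_{SD}$ gives Proposition 5.2 and Theorem 5.3 of \citet{favero2024cost}.

\section{Proofs}\label{sect:proofs}

\subsection{One backward step -- Proof of Proposition \ref{prop:step}}\label{proof:step}

Write $\rho_j,\pi_j,\mu$ for the values at $\n$, and put $u_j=(n_j-1)_+/(N+\theta)\le x_j$.
If $n_j\ge1$, the Cauchy--Schwarz inequality in \eqref{eq:moments} gives $m(\n)^2\le m(\n-\e_j)\,m(\n+\e_j)$, so
\[
\rho_j\pi_j=\frac{n_j(n_j-1)}{N(N-1+\theta)}\,\frac{m(\n-\e_j)\,m(\n+\e_j)}{m(\n)^2}\ge u_j^2.
\]
The inequality $\rho_j\pi_j\ge u_j^2$ is trivial if $n_j=0$. Hence
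\[
\varepsilon_j:=\rho_j+\pi_j-2u_j\ge\big(\sqrt{\rho_j}-\sqrt{\pi_j}\big)^2\ge0.
\]
Since $\mu+\sum_j\rho_j=\sum_j\pi_j=\sum_jx_j=1$,
\[
\mu+\sum_j\varepsilon_j=2\sum_j(x_j-u_j)\le2\Big(1-\frac{N-d}{N+\theta}\Big)\le\frac{\kappa}{N}.
\]
Thus $\mu$, $\varepsilon_j$ and $2(x_j-u_j)$ all lie in $[0,\kappa/N]$.
This proves \eqref{eq:step}, because
\[
\rho_j+\pi_j-2x_j=\varepsilon_j-2(x_j-u_j),
\qquad
|\rho_j-\pi_j|\le2\big|\sqrt{\rho_j}-\sqrt{\pi_j}\big|\le2\sqrt{\varepsilon_j}.
\]
By \eqref{eq:step}, both $\rho_j$ and $\pi_j$ equal $x_j+O(N^{-1/2})$, which includes \eqref{eq:coal_asympt}.
Applied at $\n-\e_j$, this gives $\pi[i|\n-\e_j]=x_i+O(N^{-1/2})$ for all $i$, and substitution in \eqref{eq:mut} yields \eqref{eq:mut_asympt}.
\qed

\subsection{Joint limit of costs and counts -- Proof of Theorem \ref{thm:costs}}\label{proof:costs}

Let $K=\lfloor tn\rfloor$, and write $\kc(k)=\kc\nth(k)$, $N_k=\norm{\kc(k)}$ and $\x(k)=\kc(k)/N_k$.
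A step removes at most one lineage, so for large $n$,
\begin{equation}\label{eq:size}
(1-t)n/2\le N_k\le2n,\qquad k\le K.
\end{equation}
We write $o_\PP(1)$ for an error whose maximum over all step indices up to $K$ tends to zero in probability.
Let $\mathcal{F}_k=\sigma(\V_0,\dots,\V_{k-1})$.
If $\xi_l$ is $\mathcal{F}_{l+1}$-measurable and $|\xi_l|\le A/n$ for a constant $A$, then Doob's $L^2$ inequality gives
\begin{equation}\label{eq:doob}
\E\max_{k\le K}\Big|\sum_{l<k}\big(\xi_l-\E[\xi_l|\mathcal{F}_l]\big)\Big|^2\le\frac{4A^2}{n}.
\end{equation}

\subsubsection{Block counts}

Let $R$ be the number of mutations in the first $K$ steps.
By \eqref{eq:step} and \eqref{eq:size}, $\E R=O(1)$.
Since $0\le N_k-(N_0-k)\le R$, we have $N_k/n=1-k/n+o_\PP(1)$.

A coalescence of type $j$ changes $\x$ by $(\x-\e_j)/(N-1)$.
A mutation changes it by $O(1/N)$ and has probability $O(1/N)$.
As $\sum_jx_j(\x-\e_j)=0$, the expected change in one step is
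\[
\frac{1}{N-1}\sum_j(\rho_j-x_j)(\x-\e_j)+O(N^{-2})=O(N^{-3/2}),
\]
by \eqref{eq:coal_asympt}.
These drifts sum to $O(n^{-1/2})$ over $K$ steps, and \eqref{eq:doob} applies to the increments of each coordinate of $\x(k)$.
Therefore
\begin{equation}\label{eq:fluid}
\x(k)=\y_0+o_\PP(1),
\qquad
\Y\nth(k)=\frac{N_k}{n}\,\x(k)=\Y(k/n)+o_\PP(1).
\end{equation}

\subsubsection{Mutation counts}

By \eqref{eq:fluid}, and by \eqref{eq:mut_asympt} with $\delta<\min_jy_{0,j}$,
\[
\eta_n:=\max_{k\le K}\sum_{i,j}\big|n\rho_{ij}(\kc(k))-\lambda_{ij}(k/n)\big|
\]
tends to zero in probability.
The bound on $\mu$ shows that $\eta_n$ is bounded by a constant, so $\E\eta_n\to0$.

Given $\mathcal{F}_k$, the increment $\M\nth(k+1)-\M\nth(k)$ is a single count in entry $(i,j)$ with probability $\rho_{ij}(\kc(k))$, and is zero with the remaining probability.
The increment of $\M$ over $(k/n,(k+1)/n]$ is a single count in entry $(i,j)$ with probability $\lambda_{ij}(k/n)/n+O(n^{-2})$, and has two or more counts with probability $O(n^{-2})$.
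The total variation distance between these two laws is therefore at most $\eta_n/n+O(n^{-2})$.

Construct the two processes together, for $k=0,\dots,K-1$ in turn.
Given everything drawn so far, draw the two increments from a maximal coupling of these laws.
Then draw $\V_k$, and the jump times of $\M$ in $(k/n,(k+1)/n]$, from their conditional laws given the respective increments.
Finally, extend $\M$ independently to $(K/n,t]$.
Each $\V_k$ has conditional law $\rho(\cdot|\kc(k))$, and each piece of $\M$ has its Poisson law independently of the past, so both processes have the correct distribution.
A union bound gives
\begin{equation}\label{eq:coupling}
\PP\big(\M\nth(k)\ne\M(k/n)\text{ for some }k\le K\big)\le\E\eta_n+O(1/n)\to0.
\end{equation}

\subsubsection{Costs}

By \eqref{eq:fluid}, with probability tending to one $\Y\nth(0),\dots,\Y\nth(K)$ lie in a fixed compact subset of $(0,\infty)^d$ containing the path $\Y$.
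On this set $a_j$ and $\log b_{ij}$ are bounded and uniformly continuous, so Assumption \ref{ass:costs} gives
\begin{align*}
n\log c\nth(\e_j|\Y\nth(l))&=a_j(\Y(l/n))+o_\PP(1),\\
\log c\nth(\e_j-\e_i|\Y\nth(l))&=\log b_{ij}(\Y(l/n))+o_\PP(1).
\end{align*}
There are at most $n$ coalescences, and $R$ mutations with $\E R=O(1)$. Summing over the steps,
\begin{align*}
\log C\nth(k)={}&\frac1n\sum_{l<k}\sum_ja_j(\Y(l/n))\,\mathbb{I}(\V_l=\e_j)\\
&+\sum_{l<k}\sum_{i,j}\log b_{ij}(\Y(l/n))\,\big(M_{ij}\nth(l+1)-M_{ij}\nth(l)\big)+o_\PP(1).
\end{align*}
In the first sum, \eqref{eq:doob} lets us replace $\mathbb{I}(\V_l=\e_j)$ by $\rho_j(\kc(l))$, which is $y_{0,j}+o_\PP(1)$ by \eqref{eq:coal_asympt} and \eqref{eq:fluid}.
What remains is a Riemann sum for the first term in the exponent of \eqref{eq:limit_cost} at $s=k/n$.
Outside the event in \eqref{eq:coupling}, the second sum is the second term in that exponent, with each of the $R$ jump times moved by at most $1/n$.
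By uniform continuity, $\log C\nth(k)=\log C(k/n)+o_\PP(1)$.
The variable $\sup_{s\le t}C(s)$ is finite and its law does not depend on $n$, so we may exponentiate.
Together with \eqref{eq:fluid} and \eqref{eq:coupling}, this shows that
\begin{equation}\label{eq:grid}
\sup_{s\le t}\big\|\Z\nth(\lfloor sn\rfloor)-\Z(\lfloor sn\rfloor/n)\big\|_1\to0\quad\text{in probability}.
\end{equation}

Almost surely, $\Z$ is continuous apart from finitely many jumps, all in $(0,t)$.
For such a path, $s\mapsto\Z(\lfloor sn\rfloor/n)$ converges to $\Z$ in the Skorokhod topology: use the piecewise linear time change which sends each jump time $T$ to $\lceil nT\rceil/n$.
The theorem now follows from \eqref{eq:grid} and Slutsky's theorem.
\qed

\subsection{The GT and SD proposals -- Proof of Proposition \ref{prop:proposals}}\label{proof:proposals}

If all $n_j\ge1$, summing \eqref{eq:forward} as in \citet[Proposition 4.1]{favero2024cost} gives
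\[
S(\n)=\frac{N-d}{N-1+\theta}+\frac{\theta\,(N+d-\sum_iP_{ii})}{N(N-1+\theta)}=1-\frac{d-1}{N}+O(N^{-2}).
\]
Every possible GT step from $\n$ costs $S(\n)$, which identifies $a_j$ and $b_{ij}$.
Dividing \eqref{eq:forward} by $S(\n)$ verifies Assumption \ref{ass:proposal}, with relative errors $O(1/N)$.

For SD, \eqref{eq:pihat} at $\n-\e_j$ shows that $q_{SD}(\e_j|\n)+\sum_iq_{SD}(\e_j-\e_i|\n)=x_j$, so $q_{SD}$ is indeed a proposal.
It also shows that $\hat\pi[i|\n-\e_j]=x_i+O(1/N)$.
Substituting this in \eqref{eq:coal} and \eqref{eq:mut} verifies Assumption \ref{ass:proposal}, again with relative errors $O(1/N)$.
\qed

\subsection{Conditional sampling distribution -- Proof of Proposition \ref{prop:sharp}}\label{proof:sharp}

Fix $j$ and set $D(\n)=N\pi[j|\n]-n_j$.
Let $\n'$ be the state after one backward step from $\n$, and abbreviate as in Section \ref{proof:step}.
We first show that $D$ has drift $O(1/N)$.

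Write \eqref{eq:recursion} at $\n+\e_j$ and divide by $m(\n)$.
Compared with the recursion at $\n$, the coefficient $n_j(n_j-1)$ on the right grows by $2n_j$, each coefficient $\theta P_{ij}n_j$ grows by $\theta P_{ij}$, and the others are unchanged.
The old coefficient of a step $\vv$, multiplied by $m(\n+\e_j-\vv)/m(\n)$, equals $N(N-1+\theta)\rho(\vv|\n)\pi[j|\n-\vv]$.
Hence
\[
(N+1)(N+\theta)\,\pi_j=N(N-1+\theta)\,\E\,\pi[j|\n']+2n_j+\theta\sum_iP_{ij}\pi_i.
\]
Since $(N+1)(N+\theta)=N(N-1+\theta)+2N+\theta$, it follows that
\[
(N-1)\,\E\,\pi[j|\n']=(N-1)\pi_j+2(\pi_j-x_j)+O(1/N).
\]
Now $\norm{\n'}$ equals $N$ with probability $\mu$ and $N-1$ otherwise, and $\E\,n_j'=n_j-\rho_j+O(\mu)$.
By the first two bounds in \eqref{eq:step},
\begin{align*}
\E D(\n')-D(\n)&=(N-1)\,\E\,\pi[j|\n']-N\pi_j+\rho_j+O(\mu)\\
&=\rho_j+\pi_j-2x_j+O(1/N)=O(1/N).
\end{align*}

Let $D_N$ be the maximum of $|D|$ over configurations of size $N$.
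At a maximising configuration, the last display gives
\[
D_N\le(1-\mu)D_{N-1}+\mu D_N+O(1/N).
\]
For $N\ge2\kappa$ we have $\mu\le1/2$, and so $D_N\le D_{N-1}+O(1/N)$.
As $D_N\le N$ for the smaller sizes, summation gives $D_N=O(\log N)$.
This is the claim for $\pi_j$, and the claim for $\rho_j$ follows from the second bound in \eqref{eq:step}.
\qed

\subsection{Limit of the weights -- Proof of Theorem \ref{thm:weights}}\label{proof:weights}

We work under the true law, with the notation of Section \ref{proof:costs}, and fix $0<\delta<\min_jy_{0,j}$.
By Proposition \ref{prop:sharp} and \eqref{eq:mut_asympt}, $\rho$ satisfies Assumption \ref{ass:proposal}, as does $q$.
Therefore, summing over possible steps,
\[
\chi(\n):=\sum_{\vv}\rho(\vv|\n)\Big(\frac{q(\vv|\n)}{\rho(\vv|\n)}-1\Big)^2=o(1/N)\quad\text{uniformly on }G_\delta.
\]
Indeed, the square is $o(1/N)$ for a coalescence, and it is $o(1)$ for the mutations, whose total probability is $O(1/N)$.

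Let $\tau$ be the first $k$ with $\kc(k)\notin G_\delta$.
By \eqref{eq:weight}, $L_k=1/W_q\nth(k\wedge\tau)$ is a martingale with $L_0=1$, and
\[
\E[L_{k+1}^2|\mathcal{F}_k]=L_k^2\big(1+\chi(\kc(k))\,\mathbb{I}(k<\tau)\big).
\]
By \eqref{eq:size}, $\E(L_K-1)^2\le(1+o(1/n))^K-1\to0$.
Also $\PP(\tau<K)\to0$ by \eqref{eq:fluid}, so $W_q\nth(K)\to1$ in probability.
The law of the first $K$ steps under $q$ has density $1/W_q\nth(K)$ with respect to the true law.
Their total variation distance is thus $\E\big(1-1/W_q\nth(K)\big)_+$, which tends to zero by bounded convergence.

By Proposition \ref{prop:proposals}, this argument applies to $q_{GT}$, and \eqref{eq:grid} gives
\[
C_{GT}\nth(K)\to\exp\Big\{-\int_0^t\frac{d-1}{1-u}\,du\Big\}=(1-t)^{d-1}
\]
in probability.
By \eqref{eq:weight},
\[
\frac{p(\kc(K))}{p(\kc(0))}=\frac{W_{GT}\nth(K)}{C_{GT}\nth(K)}\to(1-t)^{1-d}.
\]
Using \eqref{eq:weight} for $q$ now gives $C_q\nth(K)\to(1-t)^{d-1}$.
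The convergence in total variation transfers all three limits to the law under $q$.
\qed

\section{Discussion}\label{sect:discussion}

The large-sample limit rests on two features of the coalescent: sampling probabilities are moments of a random probability vector, and backward transition probabilities sum to one.
The first bounds each product $\rho_j\pi_j$ from below, and the second leaves only $O(1/N)$ of slack in those bounds.
The mutation matrix plays no part in this argument, which explains why the constants in \eqref{eq:step} do not depend on it.

The method controls ratios of sampling probabilities.
It does not identify the constant in the asymptotic formula for $p(\n)$ of \citet{favero2022}, which neither theorem requires.
Like the results of \citet{favero2024cost}, ours are restricted to $t<1$ and concern the distribution of the weights rather than their variance.
We have not determined whether the logarithm in Proposition \ref{prop:sharp} is necessary; under parent-independent mutation it is not.

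\end{document}
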